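\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Star products, zero divisors, and Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Wick and Moyal products of entire functions of order at most 2, in any number of variables. We show that a nonzero function of minimal type cannot annihilate a nonzero function whose type is below that of the vacuum projection, and that it leaves the type of such a function unchanged. The bound on the type is optimal. In particular, the algebra of functions of minimal type has no zero divisors.

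We then solve the zero-product problem for Toeplitz operators with pluriharmonic symbols of sub-Gaussian growth on the Fock space over $\C^n$, for every $n$ and any number of factors. This answers a question of Qin. Finally, we find the sharp Gaussian decay rate for solutions of homogeneous twisted convolution equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to understand when two operators with entire symbols can have product zero. Our basic example is the \emph{Wick product} of functions of $(z,\zeta)\in\C^n\times\C^n$,
\begin{equation}
(a\star b)(z,\zeta)=\sum_{\alpha}\frac{1}{\alpha!}\,\partial_\zeta^\alpha a(z,\zeta)\,\partial_z^\alpha b(z,\zeta),\label{eq:wick}
\end{equation}
which describes the composition of operators on the Fock space \cite{Folland}. Under this product the polynomials form the Weyl algebra. That algebra has no zero divisors, because terms of top degree multiply in the ordinary way. A transcendental function has no term of top degree, and zero divisors do occur. Writing $z\cdot\zeta=\sum_jz_j\zeta_j$, we have
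\begin{equation}
\zeta_1\star e^{-z\cdot\zeta}=0.\label{eq:vacuum}
\end{equation}
Here $e^{-z\cdot\zeta}$ is the symbol of the projection onto the vacuum, and $\zeta_1$ is the symbol of an annihilation operator. We will see that \eqref{eq:vacuum} is an extremal example.

\subsection{Star products of entire functions}

Let $M$ be a complex $m\times m$ matrix of operator norm $1$. For entire functions $a$ and $b$ on $\C^m$, the associated \emph{star product} is
\begin{equation}
(a\star b)(x)=\sum_{k=0}^\infty\frac{1}{k!}\left(\nabla_y\cdot M\nabla_{y'}\right)^k a(y)b(y')\Big|_{y=y'=x},\label{eq:star}
\end{equation}
where $\nabla$ is the holomorphic gradient. In other words, we apply a holomorphic heat operator to $a(y)b(y')$ and restrict the result to the diagonal. Taking $m=2n$ and $M(v_1,v_2)=(0,v_1)$ gives \eqref{eq:wick}. Taking $M=iJ$, with $J$ the standard symplectic matrix, gives the Moyal product. The normalization $\|M\|=1$ can be arranged for any nonzero matrix by dilating $x$.

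We measure growth by the \emph{type}
\[
\sigma(a)=\limsup_{|x|\to\infty}\frac{\log^+|a(x)|}{|x|^2},
\]
and we say that $a$ has \emph{minimal type} if $\sigma(a)=0$. Every function of order less than 2 has minimal type, while $e^{-z\cdot\zeta}$ has type $1/2$. The series \eqref{eq:star} converges when both factors have type less than $1/2$. The convergence of such products is well studied; see Omori, Maeda, Miyazaki, and Yoshioka \cite{OMMY}, and Soloviev \cite[Theorem 8]{Soloviev} for the Moyal algebra of functions of minimal type. Our main result concerns their nonvanishing.

\begin{theorem}\label{theo:main}
Let $a$ and $b$ be nonzero entire functions on $\C^m$ with $\sigma(a)=0$ and $\sigma(b)<1/2$. Then $a\star b$ and $b\star a$ are nonzero, and
\[
\sigma(a\star b)=\sigma(b\star a)=\sigma(b).
\]
In particular, the entire functions of minimal type have no zero divisors under $\star$.
\end{theorem}

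The constant $1/2$ is the best possible for \emph{every} $M$; see Example \ref{ex:sharp}. For the nonvanishing, it is enough that the type of $a$ be small.

\begin{theorem}\label{theo:small}
Let $a$ and $b$ be nonzero entire functions on $\C^m$. Then $a\star b$ and $b\star a$ are nonzero in each of the following cases.
\begin{enumerate}
\item We have $\sigma(b)<\sigma<1/2$ and $\sigma(a)<\delta$, where $\delta>0$ is a number depending only on $m$ and $\sigma$.
\item Both $\sigma(a)$ and $\sigma(b)$ are less than $2^{-17}m^{-3}$.
\end{enumerate}
\end{theorem}

We do not determine the optimal constant in the second case. For the Wick product with $n\geq2$, it is strictly less than $1/2$ (Example \ref{ex:qin}).

The idea of the proof is as follows. The star product of two exponentials is again an exponential, and so has no zeros. A function of small type is close to an exponential near each point where a flat paraboloid touches the graph of its logarithm from above. We call these points \emph{contact points}. The star product does not compare its two factors at the same point, however. It moves each point by an amount determined by the logarithmic gradient there, and we need contact points $\xi$ of $a$ and $\eta$ of $b$ that arrive at the same place:
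\begin{equation}
\xi+M^T\frac{\nabla a(\xi)}{a(\xi)}=\eta+M\frac{\nabla b(\eta)}{b(\eta)}.\label{eq:match}
\end{equation}
We will show that the left-hand side of \eqref{eq:match} takes a set of values of density close to $1$, and that the right-hand side takes a set of values of positive density. The constant $1/2$ comes from a sharp Lipschitz estimate for the logarithmic gradient at contact points (Proposition \ref{prop:lip}).

\subsection{The zero-product problem for Toeplitz operators}

Let $d\gamma(u)=\pi^{-n}e^{-|u|^2}du$ be the standard Gaussian measure on $\C^n$. The \emph{Fock space} consists of the entire functions in $L^2(\gamma)$. Let $\mathcal S$ be the space of measurable functions $f$ on $\C^n$ for which $f(z)e^{-\varepsilon|z|^2}$ is bounded for every $\varepsilon>0$. The \emph{Toeplitz operator} with symbol $f\in\mathcal S$ is
\begin{equation}
(T_fh)(z)=\int_{\C^n}f(u)h(u)e^{z\cdot\bar u}\,d\gamma(u).\label{eq:toeplitz}
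\end{equation}
It may be unbounded, but all finite products of such operators are defined on the polynomials (Section \ref{sec:toeplitz}).

The zero-product problem asks whether $T_fT_g=0$ forces $f=0$ or $g=0$. It goes back to Brown and Halmos \cite{BH}, who solved it on the Hardy space. Ahern and \v Cu\v ckovi\'c \cite{AC} solved it for bounded harmonic symbols on the Bergman space. On the Fock space, Bauer and Le \cite{BL} gave a positive answer when one symbol is radial, and Qin \cite{Qin} gave a counterexample with two Schwartz symbols for $n\geq2$.

Qin then asked whether the answer is positive, for every $n$, when the symbols are pluriharmonic and of exponential type \cite[Question 5.1]{Qin}. The earlier results on this question are for $n=1$. Bauer, Choe, and Koo \cite[Theorem 4.2]{BCK} assume that both $T_fT_g$ and $T_gT_f$ vanish, and Liu, Qin, and Huang \cite{LQH} treat finite products with harmonic symbols. We answer the question in all dimensions.

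\begin{theorem}\label{theo:pluri}
Let $n\geq1$ and let $f_1,\ldots,f_N\in\mathcal S$ be pluriharmonic. If $T_{f_1}\cdots T_{f_N}$ annihilates every holomorphic polynomial, then some $f_j$ is zero.
\end{theorem}

Pluriharmonicity turns out to play no real role. What matters is the growth of the \emph{Wick symbol} of $T_f$, namely
\begin{equation}
W_f(z,\zeta)=\frac{1}{\pi^n}\int_{\C^n}f(u)e^{-(z-u)\cdot(\zeta-\bar u)}\,du.\label{eq:Wf}
\end{equation}
This is the entire extension to $\C^{2n}$ of the heat transform of $f$.

\begin{theorem}\label{theo:toeplitz}
Let $f_1,\ldots,f_N$ be elements of $\mathcal S$, none of which vanishes almost everywhere. Suppose that $\sigma(W_{f_j})<1/2$ for all $j$, and that $\sigma(W_{f_j})=0$ for all but at most one $j$. Then $T_{f_1}\cdots T_{f_N}$ does not annihilate every holomorphic polynomial.
\end{theorem}

We have $\sigma(W_f)=0$ whenever $f(z)=F(z,\bar z)$ with $F$ entire of minimal type. The exceptional symbol may be any bounded function that has been smoothed by the heat flow for a positive time, however short. A general bounded symbol only satisfies $\sigma(W_f)\leq1/2$, and the theorem makes no claim at that endpoint.

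\subsection{Connection to twisted convolution}

The \emph{twisted convolution} of two finite complex measures on $\R^{2n}$ is defined by
\[
\int\phi\,d(\mu\,\natural\,\nu)=\iint\phi(w+w')\,e^{\frac i2w\cdot Jw'}\,d\mu(w)\,d\nu(w').
\]
For ordinary convolution, exponential decay rules out zero divisors, because the Fourier transforms are analytic and they multiply. Noncommutative results in the spirit of Titchmarsh's theorem replace this argument by conditions on supports. See Garncarek \cite{Garncarek} for compactly supported measures on supersolvable groups, and Qin \cite{QinTwisted} for twisted convolution with conic supports. The next theorem assumes only decay.

\begin{theorem}\label{theo:twisted}
Let $\mu$ and $\nu$ be nonzero complex measures on $\R^{2n}$. Suppose that $e^{\alpha|w|^2}$ is integrable with respect to $|\mu|$ for every $\alpha>0$, and with respect to $|\nu|$ for some $\alpha>1/4$. Then $\mu\,\natural\,\nu$ and $\nu\,\natural\,\mu$ are nonzero. The number $1/4$ cannot be lowered, even if $\mu$ has compact support.
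\end{theorem}

\section{Star products of functions of type less than $1/2$}\label{sec:star}

This section collects the formulas that we need. The one to keep in mind is Proposition \ref{prop:matched}, which evaluates $a\star b$ in terms of any pair of points satisfying \eqref{eq:match}. The formulas are of a standard kind. For the heat operator in one complex variable, the corresponding Gaussian integral representation and rule for exponential factors are given by Hall, Ho, Jalowy, and Kabluchko \cite[Section 2]{HHJK}.

\subsection{The star product as an integral}

\begin{notation}
We write $\E$ for the space of entire functions of type less than $1/2$, in any number of variables. The measure $\gamma$ is the standard Gaussian measure on the space at hand, and $\|\cdot\|$ applied to a function is the norm of $L^2(\gamma)$. We write $B_r$ for the closed ball of radius $r$ about $0$, and $\vol$ for Lebesgue measure.
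\end{notation}

For $0\leq s<1/2$ we have
\begin{equation}
\int_{\C^m}e^{2s|u|^2}d\gamma(u)=(1-2s)^{-m},\label{eq:gauss}
\end{equation}
so $\E$ is contained in the Fock space. Since the monomials $u^\alpha/\sqrt{\alpha!}$ form an orthonormal basis of that space, Parseval's identity gives
\begin{equation}
\int A(\bar u)B(u)\,d\gamma(u)=\sum_\alpha\frac{\partial^\alpha A(0)\,\partial^\alpha B(0)}{\alpha!},\qquad A,B\in\E,\label{eq:parseval}
\end{equation}
with absolute convergence.

\begin{proposition}\label{prop:integral}
For $a,b\in\E$, the series \eqref{eq:star} converges to the entire function
\begin{equation}
(a\star b)(x)=\int_{\C^m}a(x+M\bar u)\,b(x+u)\,d\gamma(u).\label{eq:integral}
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{eq:parseval} to $A(v)=a(x+Mv)$ and $B(u)=b(x+u)$. The terms with $|\alpha|=k$ add up to $\frac1{k!}(\nabla_v\cdot\nabla_u)^kA(v)B(u)$ at $u=v=0$, which is the $k$th term of \eqref{eq:star}. The integral is entire in $x$, because the integrand has an integrable majorant that is locally uniform in $x$.
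\end{proof}

It is clear from \eqref{eq:star} that the star product commutes with translations. Also, exchanging the two factors is the same as replacing $M$ by $M^T$. We therefore only need to prove our results for $a\star b$.

\subsection{Properties of the star product}

We begin with the easy half of the statement about types.

\begin{proposition}\label{prop:upper}
If $\sigma(a)=0$ and $b\in\E$, then $\sigma(a\star b)\leq\sigma(b)$.
\end{proposition}

\begin{proof}
Let $A$ and $B$ be as in the previous proof and fix $\lambda\geq2$. The functions $A(\lambda v)$ and $B(u/\lambda)$ belong to $\E$, and substituting them for $A$ and $B$ does not change the sum in \eqref{eq:parseval}. Hence
\[
|(a\star b)(x)|\leq\|a(x+\lambda M\,\cdot)\|\;\|b(x+\cdot/\lambda)\|.
\]
For every $\varepsilon>0$, the first factor is at most $C_\varepsilon e^{\varepsilon|x|^2}$. For the second, take $\sigma(b)<t<1/2$ and note that $|x+u/\lambda|^2\leq(1+1/\lambda)|x|^2+|u|^2$. By \eqref{eq:gauss}, this factor is at most $Ce^{t(1+1/\lambda)|x|^2}$. Now let $\varepsilon\to0$, $\lambda\to\infty$, and $t\to\sigma(b)$.
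\end{proof}

\begin{lemma}\label{lem:shift}
Let $F$ be an entire function on $\C^m\times\C^m$ of type less than $1/2$. Then for all $\alpha,\beta\in\C^m$,
\[
\int F(u,\bar u)\,e^{\alpha\cdot\bar u+\beta\cdot u}\,d\gamma(u)=e^{\alpha\cdot\beta}\int F(u+\alpha,\bar u+\beta)\,d\gamma(u).
\]
\end{lemma}

\begin{proof}
Both sides are entire in $(\alpha,\beta)$. When $\beta=\bar\alpha$ they agree, by the change of variable $u\mapsto u+\alpha$. An entire function that vanishes on $\{\beta=\bar\alpha\}$ is zero.
\end{proof}

At a point $\xi$ where $a(\xi)\neq0$, we denote the logarithmic gradient by $p_a(\xi)=\nabla a(\xi)/a(\xi)$. We then remove from $a$ the exponential that approximates it best at $\xi$, setting
\begin{equation}
a_\xi(y)=\frac{a(\xi+y)}{a(\xi)}\,e^{-p_a(\xi)\cdot y}.\label{eq:local}
\end{equation}
Thus, $a_\xi(0)=1$ and $a_\xi$ has the same type as $a$.

\begin{proposition}\label{prop:matched}
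Let $a,b\in\E$. Suppose that $a(\xi)b(\eta)\neq0$ and that $\xi$ and $\eta$ satisfy \eqref{eq:match}. Put $p=p_a(\xi)$, $q=p_b(\eta)$, and
\[
x=\xi-Mq=\eta-M^Tp.
\]
Then
\begin{equation}
(a\star b)(x)=a(\xi)\,b(\eta)\,e^{-p\cdot Mq}\int a_\xi(M\bar u)\,b_\eta(u)\,d\gamma(u).\label{eq:matched}
\end{equation}
\end{proposition}

\begin{proof}
We have $x+M\bar u=\xi+M(\bar u-q)$ and $x+u=\eta+(u-M^Tp)$. The integrand in \eqref{eq:integral} is therefore
\[
a(\xi)b(\eta)\,e^{-2p\cdot Mq}\,e^{(M^Tp)\cdot\bar u+q\cdot u}\,a_\xi\big(M(\bar u-q)\big)\,b_\eta(u-M^Tp).
\]
Apply Lemma \ref{lem:shift} with $\alpha=M^Tp$ and $\beta=q$.
\end{proof}

\subsection{Examples}

The following examples show where the limits of our results lie.

\begin{example}\label{ex:sharp}
For every $M$, there is a zero product in which one factor is linear and the other has type $1/2$. Choose a unit vector $p$ such that $v=M^Tp$ is also a unit vector. Write $-p=\alpha\bar v+\beta e$, where $\beta\geq0$ and $e$ is a unit vector with $e\cdot v=0$. (If $\beta=0$, take $e=0$ instead.) The symmetric matrix
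\[
S=\alpha\,\bar v\bar v^T+\beta\,(e\bar v^T+\bar ve^T)-\bar\alpha\,ee^T
\]
has norm $1$, because $|\alpha|^2+\beta^2=1$, and it satisfies $Sv=-p$. The function $b(x)=e^{x\cdot Sx/2}$ has type $1/2$. The series for $(p\cdot x)\star b$ has only two terms, and they cancel:
\[
(p\cdot x)\star b=(p\cdot x)\,b+v\cdot\nabla b=\big((p+Sv)\cdot x\big)\,b=0.
\]
\end{example}

\begin{example}
At type $1/2$, a nonzero product can also have smaller type than expected. For the Wick product with $n=1$, the function $b=(1-e^{-z\zeta})/\zeta$ has type $1/2$, but $\zeta\star b=\zeta b+\partial_zb=1$.
\end{example}

\begin{example}\label{ex:qin}
Let $n\geq2$. The two Toeplitz operators with zero product in \cite[Theorem 1.1]{Qin} have Wick symbols that are linear combinations of functions $e^{\zeta\cdot(D-I)z}$. Here $D=\operatorname{diag}(U/4,I_{n-2}/2)$, and $U$ is a $2\times2$ unitary matrix with eigenvalues $e^{\pm i\pi/3}$; see \cite[Lemma 2.1]{Qin}. Since $\|D-I\|=\sqrt{13}/4$, both symbols have type at most $\sqrt{13}/8<1/2$. By \eqref{eq:composition} below, their Wick product is zero. Thus, it is not enough in Theorems \ref{theo:main} and \ref{theo:toeplitz} to assume that all the types are less than $1/2$.
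\end{example}

\section{Contact points}\label{sec:contact}

Throughout this section, $a$ is a nonzero entire function on $\C^m$, and we write $u=\log|a|$ and $p=p_a$. The function $u$ is subharmonic. Away from the zeros of $a$ it is harmonic, with real gradient $\bar p$.

\subsection{Definition of contact points}

\begin{definition}
Let $s>0$. We call $\xi$ an \emph{$s$-contact point} of $a$ if $a(\xi)\neq0$ and
\[
|a_\xi(y)|\leq e^{s|y|^2}\qquad\text{for all }y\in\C^m,
\]
where $a_\xi$ is as in \eqref{eq:local}. The set of all such points is denoted by $G_s(a)$.
\end{definition}

Define
\begin{equation}
\Gamma(\xi)=\xi-\frac{\overline{p(\xi)}}{2s}.\label{eq:Gamma}
\end{equation}
By expanding the square, we see that $\xi$ is a global maximum point of
\begin{equation}
x\mapsto u(x)-s|x-c|^2\label{eq:max}
\end{equation}
if and only if $\xi\in G_s(a)$ and $c=\Gamma(\xi)$. If $\sigma(a)<s$, then \eqref{eq:max} attains its maximum for every $c\in\C^m$. The set $G_s(a)$ is relatively closed in the open set $\{a\neq0\}$, and hence is $\sigma$-compact. The same holds for the subsets considered below and for their images, so that all of these sets are measurable.

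Approximating an entire function by a simple model near a point of maximal growth is the principle of Wiman--Valiron theory \cite{Hayman}. Measuring the set of points touched by paraboloids is the Alexandrov--Bakelman--Pucci method; see \cite{CC} and, for the form with moving centers, \cite{Savin}. We combine these two ideas with an estimate that uses the complex structure.

\subsection{A Lipschitz estimate}

For an arbitrary function, touching by paraboloids only gives a one-sided bound on differences of gradients. In our setting the bound is two-sided, with the same constant.

\begin{proposition}\label{prop:lip}
For all $\xi_1,\xi_2\in G_s(a)$, we have
\[
|p(\xi_2)-p(\xi_1)|\leq2s\,|\xi_2-\xi_1|.
\]
\end{proposition}

\begin{proof}
Let $c_j=\Gamma(\xi_j)$. There are constants $k_j$ such that
\begin{equation}
u(x)\leq k_j+s|x-c_j|^2,\qquad\text{with equality at }x=\xi_j.\label{eq:touch}
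\end{equation}
By \eqref{eq:Gamma}, what we must prove is
\begin{equation}
|(\xi_2-\xi_1)-(c_2-c_1)|\leq|\xi_2-\xi_1|.\label{eq:goal}
\end{equation}
This is clear if $c_1=c_2$. Otherwise, after a translation and a unitary change of variables, we may assume that $c_1=0$ and $c_2=(\ell,0,\ldots,0)$ with $\ell>0$.

Write $x=(t,x')$ with $t\in\C$, and for real $\alpha$ put
\[
\psi(\alpha)=\sup\left\{u(t,x')+s\Re(t^2)-s|x'|^2:\ \Re t=\alpha,\ x'\in\C^{m-1}\right\}.
\]
Since $|t|^2+\Re(t^2)=2(\Re t)^2$, the bounds \eqref{eq:touch} give $\psi\leq\psi_1$ and $\psi\leq\psi_2$, where
\[
\psi_1(\alpha)=k_1+2s\alpha^2,\qquad\psi_2(\alpha)=k_2+s\ell^2+2s\alpha^2-2s\ell\alpha.
\]
Moreover, $\psi(\alpha_j)=\psi_j(\alpha_j)$, where $\alpha_j$ is the real part of the first coordinate of $\xi_j$. We also have $\psi>-\infty$, because $a$ cannot vanish on a real hyperplane. For fixed $x'$, the entire function $t\mapsto a(t,x')e^{st^2}$ is bounded on vertical strips. By the three lines theorem, $\psi$ is a supremum of convex functions, and so it is convex.

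A convex function that is touched from above by a smooth function is differentiable at the point of contact, with the same derivative. Therefore
\[
\psi'(\alpha_1)=4s\alpha_1,\qquad\psi'(\alpha_2)=4s\alpha_2-2s\ell.
\]
The function $\psi_1-\psi_2$ is strictly increasing, is at most $0$ at $\alpha_1$, and is at least $0$ at $\alpha_2$. Thus $\alpha_1\leq\alpha_2$, and convexity gives $\psi'(\alpha_1)\leq\psi'(\alpha_2)$. This says that $\alpha_2-\alpha_1\geq\ell/2$. Consequently,
\[
|(\xi_2-\xi_1)-(c_2-c_1)|^2=|\xi_2-\xi_1|^2-2\ell(\alpha_2-\alpha_1)+\ell^2\leq|\xi_2-\xi_1|^2,
\]
which is \eqref{eq:goal}.
\end{proof}

\begin{example}
Take $m=1$ and $a(x)=x^N$ with $N\geq1$. The inequality $\log|1+w|\leq\Re w+|w|^2/2$ is sharp at $w=0$, and it shows that $G_s(a)=\{|\xi|^2\geq N/(2s)\}$. Here $p(\xi)=N/\xi$, and equality holds in Proposition \ref{prop:lip} for any two points of the boundary circle. The example also shows that the contact set can have arbitrarily large holes, even when the type is zero.
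\end{example}

\subsection{The transport of contact points}

We now fix a matrix $L$ with $\|L\|\leq1$, which will later be $M^T$ or $M$, and consider the map
\[
\Phi(\xi)=\xi+Lp(\xi).
\]

\begin{lemma}\label{lem:volume}
If $s<1/2$ and $G$ is a $\sigma$-compact subset of $G_s(a)$, then
\[
\vol\Phi(G)\geq(1-2s)^{2m}\vol\Gamma(G).
\]
\end{lemma}

\begin{proof}
The map $\Gamma$ is smooth on $\{a\neq0\}$, and its real derivative is the symmetric $2m\times2m$ matrix $I-D^2u/(2s)$. At a contact point, this matrix is nonnegative, since \eqref{eq:max} has a maximum there. Its trace is $2m$, since $u$ is harmonic. By the inequality of arithmetic and geometric means, its determinant lies in $[0,1]$. Hence $\vol\Gamma(G)\leq\vol G$.

Meanwhile, Proposition \ref{prop:lip} gives
\[
|\Phi(\xi_2)-\Phi(\xi_1)|\geq(1-2s)|\xi_2-\xi_1|,\qquad\xi_1,\xi_2\in G.
\]
Thus $G$ is the image of $\Phi(G)$ under a map with Lipschitz constant $(1-2s)^{-1}$, so that $\vol G\leq(1-2s)^{-2m}\vol\Phi(G)$.
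\end{proof}

\begin{proposition}\label{prop:density}
Suppose that $a(0)=1$ and $\sigma(a)<\tau<s<1/2$. For $T>1$, put
\begin{equation}
\kappa=\frac{(1+\sqrt T)\sqrt\tau}{\sqrt s-\sqrt\tau},\qquad\theta=\left(1-\frac1T\right)\left(\frac{1-2s}{1+2\kappa}\right)^{2m}.\label{eq:theta}
\end{equation}
Let $X(r)$ be the set of points $\Phi(\xi)$, where $\xi\in G_s(a)$ satisfies
\begin{equation}
|p(\xi)|\leq\kappa r,\qquad\log|a(\xi)|\geq-T\tau r^2.\label{eq:good}
\end{equation}
Then $\vol(X(r)\cap B_r)\geq\theta\vol B_r$ for all sufficiently large $r$.
\end{proposition}

\begin{proof}
Put $R=r/(1+2\kappa)$. Since $\sigma(a)<\tau$, for large $r$ we have
\[
u(x)\leq\tau\max(|x|,R)^2\qquad\text{for all }x.
\]
The function $\tau R^2-u$ is then nonnegative on $B_R$. Its mean over $B_R$ is at most $\tau R^2$, because $u$ is subharmonic and $u(0)=0$. By Markov's inequality, the set
\[
E=\{c\in B_R:\ u(c)\geq-T\tau R^2\}
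\]
has volume at least $(1-1/T)\vol B_R$.

Given $c\in E$, let $\xi$ be a maximum point of \eqref{eq:max} and let $d=|\xi-c|$. Comparing the values of \eqref{eq:max} at $\xi$ and at $c$, we find that
\[
sd^2\leq u(\xi)-u(c)\leq\tau(R+d)^2+T\tau R^2.
\]
Therefore $\sqrt s\,d\leq\sqrt\tau(R+d)+\sqrt{T\tau}\,R$, that is, $d\leq\kappa R$. It follows that $|p(\xi)|=2sd\leq\kappa R$ and $|\Phi(\xi)|\leq(1+2\kappa)R=r$. We also have $u(\xi)\geq u(c)\geq-T\tau R^2$.

Let $G$ be the set of $\xi\in G_s(a)$ that satisfy \eqref{eq:good} and $|\Phi(\xi)|\leq r$. We have just shown that $\Gamma(G)$ contains $E$. Lemma \ref{lem:volume} now gives
\[
\vol\Phi(G)\geq(1-2s)^{2m}(1-1/T)\vol B_R=\theta\vol B_r.\qedhere
\]
\end{proof}

\section{Nonvanishing of the star product}

\subsection{The main result}

We now prove Theorems \ref{theo:main} and \ref{theo:small}. After a common translation and multiplication by constants, we may assume that $a(0)=b(0)=1$. We apply Section \ref{sec:contact} to $a$ with $L=M^T$ and to $b$ with $L=M$, and we call the resulting maps $\Phi_a$ and $\Phi_b$. Equation \eqref{eq:match} then reads $\Phi_a(\xi)=\Phi_b(\eta)$.

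\begin{lemma}\label{lem:lower}
Suppose that $s,t\in(0,1/2)$ satisfy
\begin{equation}
\big((1-2s)^{-m}-1\big)\big((1-2t)^{-m}-1\big)\leq\tfrac14.\label{eq:st}
\end{equation}
If $\xi\in G_s(a)$, $\eta\in G_t(b)$, and $\Phi_a(\xi)=\Phi_b(\eta)$, then, in the notation of Proposition \ref{prop:matched},
\[
|(a\star b)(x)|\geq\tfrac12\,|a(\xi)|\,|b(\eta)|\,e^{-|p||q|}.
\]
In particular, $a\star b$ is nonzero.
\end{lemma}

\begin{proof}
Let $A(v)=a_\xi(Mv)$ and $B=b_\eta$. Both functions equal $1$ at the origin, and hence both have mean $1$. By \eqref{eq:gauss} and the definition of a contact point,
\[
\|A-1\|^2=\|A\|^2-1\leq(1-2s)^{-m}-1,\qquad\|B-1\|^2\leq(1-2t)^{-m}-1.
\]
The integral in \eqref{eq:matched} equals $1+\int(A(\bar u)-1)(B(u)-1)\,d\gamma(u)$. By the Cauchy--Schwarz inequality and \eqref{eq:st}, it is within $1/2$ of $1$.
\end{proof}

We will use the following choice of parameters twice.

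\begin{lemma}\label{lem:parameters}
Given $t\in(0,1/2)$ and $d,\varepsilon\in(0,1)$, there are $0<\tau<s<1/2$ and $T>1$ such that \eqref{eq:st} holds and the quantities in \eqref{eq:theta} satisfy
\[
\theta>1-d,\qquad\kappa\leq\varepsilon,\qquad T\tau\leq\varepsilon.
\]
\end{lemma}

\begin{proof}
First take $s$ so small that \eqref{eq:st} holds and $(1-2s)^{2m}>1-d/3$. Next take $T=3/d$. Finally, note that $\kappa\to0$ as $\tau\to0$ with $s$ and $T$ fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:small}]
In the first case, fix $t\in(\sigma,1/2)$. Apply Proposition \ref{prop:density} to $b$, with $(\sigma,t,2)$ in place of $(\tau,s,T)$. We obtain a number $d\in(0,1)$, depending only on $m$ and $\sigma$, such that $\Phi_b(G_t(b))$ fills at least the fraction $d$ of every large ball $B_r$. Choose $\tau$, $s$, and $T$ by Lemma \ref{lem:parameters}, with $\varepsilon=1/2$, and set $\delta=\tau$. If $\sigma(a)<\delta$, then $\Phi_a(G_s(a))$ fills more than the fraction $1-d$ of every large ball. The two sets must intersect, and Lemma \ref{lem:lower} applies.

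In the second case, we use the same parameters for both functions, namely
\[
\tau=2^{-17}m^{-3},\qquad s=t=\frac{1}{32m},\qquad T=8.
\]
Then $\kappa=(1+\sqrt8)/(64m-1)\leq1/(16m)$, and Bernoulli's inequality gives
\[
\theta\geq\tfrac78\,(1-4ms)(1-4m\kappa)\geq\tfrac78\cdot\tfrac78\cdot\tfrac34>\tfrac12.
\]
The two sets again intersect. Since $(1-2s)^{-m}-1\leq1/15$, condition \eqref{eq:st} holds, and Lemma \ref{lem:lower} applies.
\end{proof}

\subsection{The type of the product}

To bound the type from below, we repeat the argument using only those contact points at which $b$ is nearly as large as its type allows.

\begin{proof}[Proof of Theorem \ref{theo:main}]
The product is nonzero by Theorem \ref{theo:small}. In view of Proposition \ref{prop:upper}, it remains to show that $\sigma(a\star b)\geq\sigma$ when $\sigma=\sigma(b)>0$.

Fix $t\in(\sigma,1/2)$ and write $v=\log|b|$. Constants denoted by $C$ or $C_1$ will depend only on $\sigma$ and $t$. Let $\varepsilon\in(0,1)$ be so small that $\sigma'=\sigma+\varepsilon^2$ is at most $(\sigma+t)/2$. By the definition of the type, there are points $x_0$, with $R=|x_0|$ arbitrarily large, such that
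\begin{equation}
v(x_0)\geq(\sigma'-2\varepsilon^2)R^2,\qquad v(x)\leq\sigma'|x|^2+\varepsilon^2R^2\quad\text{for all }x.\label{eq:peak}
\end{equation}

Consider the centers $c=(1-\sigma'/t)x_0+w$ with $|w|\leq\varepsilon R$. For such a center, the function $h(x)=\sigma'|x|^2-t|x-c|^2$ satisfies
\[
h(x_0+y)=h(x_0)+2t\Re(\bar w\cdot y)-(t-\sigma')|y|^2.
\]
Let $\eta=x_0+y$ be a maximum point of $v(x)-t|x-c|^2$. By \eqref{eq:peak},
\begin{equation}
h(\eta)+\varepsilon^2R^2\geq v(\eta)-t|\eta-c|^2\geq v(x_0)-t|x_0-c|^2\geq h(x_0)-2\varepsilon^2R^2.\label{eq:chain}
\end{equation}
Thus $(t-\sigma')|y|^2\leq2t\varepsilon R|y|+3\varepsilon^2R^2$, which implies $|y|\leq C\varepsilon R$. We also have $|x_0-c|\leq2R$ and $|p_b(\eta)|=2t|\eta-c|$. Using the middle inequality in \eqref{eq:chain}, we obtain
\begin{equation}
|\eta|\leq(1+C\varepsilon)R,\qquad|p_b(\eta)|\leq CR,\qquad v(\eta)\geq(\sigma-C\varepsilon)R^2.\label{eq:eta}
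\end{equation}

Let $G$ be the set of all $\eta\in G_t(b)$ satisfying \eqref{eq:eta}. Then $\Phi_b(G)\subset B_r$, where $r=C_1R$ and $C_1\geq1$. The centers \eqref{eq:Gamma} associated to the points of $G$ cover a ball of radius $\varepsilon R$. By Lemma \ref{lem:volume}, $\Phi_b(G)$ fills at least the fraction
\[
d=\big((1-2t)\varepsilon/C_1\big)^{2m}
\]
of $B_r$. Note that $d$ does not depend on $R$.

Now choose $\tau$, $s$, and $T$ by Lemma \ref{lem:parameters}. Since $\sigma(a)=0<\tau$, Proposition \ref{prop:density} shows that for large $R$ there are $\eta\in G$ and $\xi\in G_s(a)$ with
\[
\Phi_a(\xi)=\Phi_b(\eta),\qquad|p_a(\xi)|\leq\varepsilon r,\qquad\log|a(\xi)|\geq-\varepsilon r^2.
\]
At the point $x=\eta-M^Tp_a(\xi)$, Lemma \ref{lem:lower} and \eqref{eq:eta} give, with a new constant $C$,
\[
|x|\leq(1+C\varepsilon)R,\qquad\log|(a\star b)(x)|\geq(\sigma-C\varepsilon)R^2-\log2.
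\]
For small $\varepsilon$, the last expression tends to infinity with $R$, and hence so does $|x|$. We conclude that $\sigma(a\star b)\geq(\sigma-C\varepsilon)/(1+C\varepsilon)^2$, and we let $\varepsilon\to0$.
\end{proof}

\section{Toeplitz operators and twisted convolution}

\subsection{Products of Toeplitz operators}\label{sec:toeplitz}

In this subsection, $\star$ is the Wick product \eqref{eq:wick}. Integrating out the variables that do not appear in the first factor, we can write \eqref{eq:integral} as
\begin{equation}
(a\star b)(z,\zeta)=\int_{\C^n}a(z,\zeta+\bar u)\,b(z+u,\zeta)\,d\gamma(u).\label{eq:wickint}
\end{equation}

We first recall why products of Toeplitz operators make sense; compare \cite{Bauer}. If $f\in\mathcal S$ and $h\in\E$, then $|f(u)h(u)|\leq Ce^{t|u|^2}$ for some $t<1/2$. In particular, $fh\in L^2(\gamma)$, and \eqref{eq:toeplitz} is its orthogonal projection onto the Fock space. Evaluating a Gaussian integral gives
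\begin{equation}
|(T_fh)(z)|\leq C(1-t)^{-n}\exp\left\{\frac{|z|^2}{4(1-t)}\right\}.\label{eq:invariant}
\end{equation}
Since $1/(4(1-t))<1/2$, the operator $T_f$ maps $\E$ into itself.

Let $e_\zeta(z)=e^{z\cdot\zeta}$. For a linear operator $S$ on $\E$, define $W_S(z,\zeta)=e^{-z\cdot\zeta}(Se_\zeta)(z)$. When $S=T_f$, this is the function $W_f$ in \eqref{eq:Wf}.

\begin{lemma}\label{lem:wick}
Let $f\in\mathcal S$.
\begin{enumerate}
\item If $W_f=0$, then $f=0$ almost everywhere.
\item If $W_f$ and $W_S$ belong to $\E$, then
\begin{equation}
W_{T_fS}=W_f\star W_S.\label{eq:composition}
\end{equation}
\item If a finite product $S$ of Toeplitz operators with symbols in $\mathcal S$ annihilates all polynomials, then $W_S=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Point 1, note that $e^{-|z|^2}W_f(z,-\bar z)$ is the Fourier transform of $f(u)e^{-|u|^2}$, up to a constant and a linear change of variable.

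For Point 2, let $h\in\E$. Since $h$ lies in the Fock space,
\[
(T_fh)(z)=\langle h,\bar fe_{\bar z}\rangle=\langle h,T_{\bar f}e_{\bar z}\rangle=\int h(u)\,e^{z\cdot\bar u}\,W_f(z,\bar u)\,d\gamma(u).
\]
Taking $h=Se_\zeta$ gives
\[
W_{T_fS}(z,\zeta)=e^{-z\cdot\zeta}\int W_f(z,\bar u)\,W_S(u,\zeta)\,e^{z\cdot\bar u+\zeta\cdot u}\,d\gamma(u).
\]
By Lemma \ref{lem:shift}, this is \eqref{eq:wickint} with $a=W_f$ and $b=W_S$.

For Point 3, suppose that a sequence of entire functions converges pointwise under a common bound $Ce^{t|u|^2}$ with $t<1/2$. By \eqref{eq:invariant} and dominated convergence, the images under $T_f$ converge to the image of the limit, again under a bound of this form. The Taylor polynomials of $e_\zeta$ form such a sequence, so $Se_\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:toeplitz}]
Let $S_j=T_{f_j}\cdots T_{f_N}$. We claim that $W_{S_j}$ is a nonzero entire function whose type is the largest of $\sigma(W_{f_j}),\ldots,\sigma(W_{f_N})$. For $j=N$, this is Point 1 of Lemma \ref{lem:wick}. If the claim holds for $j+1$, then $W_{S_j}=W_{f_j}\star W_{S_{j+1}}$. Both factors are nonzero elements of $\E$, and at least one has minimal type. Theorem \ref{theo:main} then gives the claim for $j$. Thus $W_{S_1}\neq0$, and the result follows from Point 3 of the lemma.
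\end{proof}

We now verify the hypothesis for the classes of symbols mentioned in the introduction.

\begin{proposition}\label{prop:symbols}
The Wick symbol has the following growth.
\begin{enumerate}
\item If $f(z)=F(z,\bar z)$, where $F$ is entire on $\C^{2n}$ and of minimal type, then $\sigma(W_f)=0$.
\item If $f\in\mathcal S$ is pluriharmonic, then $\sigma(W_f)=0$.
\item If $f$ is the convolution of a bounded function with $(\pi\varepsilon)^{-n}e^{-|z|^2/\varepsilon}$, where $\varepsilon>0$, then $\sigma(W_f)\leq1/(2+2\varepsilon)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case, Lemma \ref{lem:shift} gives $W_f(z,\zeta)=\int F(z+u,\zeta+\bar u)\,d\gamma(u)$, which has minimal type.

In the second case, write $f=g+\bar h$ with $g$ and $h$ entire. The gradient estimate for harmonic functions on unit balls shows that the first derivatives of $f$ belong to $\mathcal S$. Since $\partial g=\partial f$ and $\overline{\partial h}=\bar\partial f$, both $g$ and $h$ have minimal type. We can therefore use Point 1 with $F(z,\zeta)=g(z)+\overline{h(\bar\zeta)}$.

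In the third case, let $f_0$ be the bounded function and put $t=1+\varepsilon$. Then
\[
W_f(z,\zeta)=\frac1{(\pi t)^n}\int f_0(u)\,e^{-(z-u)\cdot(\zeta-\bar u)/t}\,du,
\]
because both sides are entire and they agree when $\zeta=\bar z$, by the semigroup property of the heat kernel. Now,
\[
\Re\big((z-u)\cdot(\zeta-\bar u)\big)=\big|u-\tfrac12(z+\bar\zeta)\big|^2-\tfrac14|z-\bar\zeta|^2.
\]
Hence $|W_f(z,\zeta)|\leq\|f_0\|_\infty\exp\{(|z|^2+|\zeta|^2)/(2t)\}$.
\end{proof}

Theorem \ref{theo:pluri} follows from Theorem \ref{theo:toeplitz} and Point 2 of the proposition.

\subsection{Twisted convolution}

In this subsection, we take $m=2n$ and $M=iJ$.

\begin{proof}[Proof of Theorem \ref{theo:twisted}]
For a measure $\mu$ with finite exponential moments, let
\[
\hat\mu(x)=\int e^{w\cdot x/\sqrt2}\,d\mu(w),\qquad x\in\C^{2n}.
\]
This function is nonzero when $\mu$ is nonzero, since for imaginary $x$ it is the Fourier transform. If $e^{\alpha|w|^2}$ is integrable with respect to $|\mu|$, then the inequality $|w||x|/\sqrt2\leq\alpha|w|^2+|x|^2/(8\alpha)$ shows that $\sigma(\hat\mu)\leq1/(8\alpha)$. Under our hypotheses, therefore, $\sigma(\hat\mu)=0$ and $\sigma(\hat\nu)<1/2$.

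For exponentials, \eqref{eq:star} gives
\[
e^{w\cdot x/\sqrt2}\star e^{w'\cdot x/\sqrt2}=e^{\frac i2w\cdot Jw'}\,e^{(w+w')\cdot x/\sqrt2}.
\]
The same inequality justifies the use of Fubini's theorem in \eqref{eq:integral}, and we find that the transform of $\mu\,\natural\,\nu$ is $\hat\mu\star\hat\nu$. This is nonzero by Theorem \ref{theo:main}, and the same holds with the factors exchanged.

For the last statement, let $d\nu=e^{-|w|^2/4}dw$, which has the required moment for every $\alpha<1/4$. Let $\mu=\delta_0-e^{1/4}\omega$, where $\omega$ is the uniform probability measure on the unit sphere. The density of $\mu\,\natural\,\nu$ at $y\in\R^{2n}$ is
\[
e^{-|y|^2/4}\int e^{w\cdot(y+iJy)/2}\,e^{-|w|^2/4}\,d\mu(w)=e^{-|y|^2/4}\left(1-\int e^{w\cdot(y+iJy)/2}\,d\omega(w)\right).
\]
Since $(y+iJy)\cdot(y+iJy)=0$, the last integrand is harmonic in $w$. Its mean over the sphere is $1$, and so $\mu\,\natural\,\nu=0$.
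\end{proof}

\begin{remark}
With the second case of Theorem \ref{theo:small} in place of Theorem \ref{theo:main}, the same argument shows that $\mu\,\natural\,\nu\neq0$ whenever both measures are nonzero and have a finite Gaussian moment with $\alpha>2^{17}n^3$.
\end{remark}

\end{document}
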